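\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cbar}{\overline{\square}}
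\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dv}{div}

\title[Motives with modulus with finite coefficients]
{Motives with modulus with finite coefficients:\\
a short proof of the comparison with Voevodsky motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto has shown that, over a field of characteristic zero,
effective motives with modulus and effective Voevodsky motives
coincide when the coefficients are $\Z/n\Z$. We give a simpler proof.
It rests on one rational function on the projective line and uses no
earlier comparison theorem between the two theories.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$ of characteristic zero. The category $\MDM^\eff(k)$ of
Kahn--Miyazaki--Saito--Yamazaki \cite{KMSY21a,KMSY21b,KMSY22} is built
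from proper schemes $X$ carrying an effective Cartier divisor $D$ with
smooth complement, much as Voevodsky's category $\DM^\eff(k)$
\cite{V00} is built from smooth schemes. The rule
$(X,D)\mapsto X\setminus|D|$ defines a symmetric monoidal functor
$\omega_\eff$ from the first category to the second. This note gives a
new proof of the following result.

\begin{theorem}[{Matsumoto \cite[Theorem~1.1]{M26}}]\label{main}
For every field $k$ of characteristic zero and every $n\geq2$,
\[
 \omega_\eff\colon\MDM^\eff(k,\Z/n\Z)\longrightarrow\DM^\eff(k,\Z/n\Z)
\]
is a symmetric monoidal triangulated equivalence.
\end{theorem}

Forerunners of this theorem are due to Miyazaki \cite{M19} for higher
Chow groups with modulus and to Binda--Cao--Kai--Sugiyama
\cite[Theorem~3.5]{BCKS17} for reciprocity sheaves. Its counterpart in
characteristic $p$, with $p$ inverted and resolution of singularities
assumed, is \cite[Theorem~8.9]{M23}.

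The proof in \cite{M26} has three parts. The pair
$B_m=(\PP^1,m[\infty])$ is contracted by an explicit hypersurface in
$\Aff^3$, whose admissibility is checked by valuation estimates.
Excision then lowers all multiplicities of a normal crossings modulus
to one. Finally, the case of a reduced modulus is quoted from
\cite[Theorem~7.1]{M23}, which belongs to the theory of Gysin triangles
with modulus, and that of an empty modulus from
\cite[Theorem~6.3.1]{KMSY22}.

We dispense with the third part by letting the multiplicities tend to
infinity. View a motive as a complex of presheaves $K$ on proper pairs.
Its value on the open variety is, by definition,
\[
 K(X\setminus|D|)=\varinjlim_j K(X,jD),
\]
and the theorem comes down to $K(X,D)\simeq K(X\setminus|D|)$. If every
$B_m$ is contractible, then in the limit $K$ is $\Aff^1$-invariant, so
it does not distinguish $B_m$ from $\Aff^1$. Excision now deletes the
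components of $D$ altogether, and nothing is left to compare.

The first part also shrinks. Multiplication is a morphism
$B_m\otimes B_m\to B_m$, so to contract $B_m$ it is enough to join the
two points $0$ and $1$ modulo $n$. This is done by the function
\begin{equation}\label{function}
 f(x)=\frac{1-1/x}{g(1/x)^n},
 \qquad g(T)\in1+Tk[T],\quad g(T)^n\equiv1-T\pmod{T^m}.
\end{equation}
The modulus condition is just the congruence defining $g$.

Apart from formal properties of presheaves, we use two published
results: resolution of singularities, and the theorem of
Kahn--Miyazaki \cite{KM21} on compactifying Nisnevich squares. The
latter is a geometric statement, valid over any field, which involves
neither coefficients nor homotopies. It underlies the sheaf theory of
\cite{KMSY21b,KMSY22}, and so is already among the foundations of
\cite{M26}. We do not need Gysin triangles, the category of motives of
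non-proper pairs, or a change of coefficients.

The individual devices have known sources. The truncated root $g$ is
the one used in \cite{M26}. The divisibility of zero-cycles that it
expresses is the mechanism of \cite[\S2.3 and Theorem~3.5]{BCKS17}, in
the tradition of Suslin rigidity \cite{SV96}. The use of multiplication
is Voevodsky's interval argument \cite[Lemma~2.16]{MVW06}. The \'etale
neighborhood in Lemma~\ref{model} comes from Morel--Voevodsky
\cite[\S3, Lemma~2.28]{MV99} and Kelly--Saito \cite[Lemma~8]{KS21}, and
our Section~\ref{removing} adapts the excision argument of
\cite[Section~4]{M26}. The principle that an $\Aff^1$-invariant theory
ignores a normal crossings boundary is known in neighboring settings.
Koizumi--Miyazaki--Saito \cite{KMS25} recover the stable motivic
homotopy category as the $\Aff^1$-localization of their category with
modulus, and Chen \cite{C26} compares \'etale logarithmic motives with
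ordinary ones by contracting $\Aff^1$ and then removing the boundary.
Our contribution is to combine these devices into a direct proof of
Theorem~\ref{main}.

\subsection*{Notation}
We put $\Lambda=\Z/n\Z$. Schemes are separated $k$-schemes of finite
type. A presheaf is an additive contravariant functor to
$\Lambda$-modules, and complexes may be unbounded. A complex of
presheaves $K$ \emph{has descent} for a commutative square $S$ if the
total complex of $K(S)$ is acyclic. Pullbacks of divisors and closed
subsets along \'etale maps keep their names.

\section{Preliminaries}\label{prelim}

\subsection{Modulus pairs}

Our reference is \cite[Section~1]{KMSY21a}. A \emph{pair} $\cX=(X,D)$
is a scheme with an effective Cartier divisor whose complement
$\cX^\circ$, the \emph{interior}, is smooth. It is called proper when
$X$ is. A morphism $(X,D)\to(Y,E)$ is a finite correspondence between
the interiors such that the normalized closure in $X\times Y$ of each
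component is proper over $X$ and satisfies
\begin{equation}\label{admissible}
 \operatorname{pr}_X^*D\geq\operatorname{pr}_Y^*E.
\end{equation}
The properness is automatic when $Y$ is proper. This defines a category
$\uMCor$, which is symmetric monoidal for
$(X,D)\otimes(Y,E)=(X\times Y,\,D\times Y+X\times E)$. The proper pairs
form the full subcategory $\MCor$. Identifying a smooth scheme $U$ with
$(U,\emptyset)$, we also regard Voevodsky's category $\Cor$ as a full
subcategory. There is a natural morphism $\cX^\circ\to\cX$.

By resolution of singularities \cite{H64,T18}, every pair $(X,D)$ admits
a proper morphism $\pi\colon X'\to X$ which is an isomorphism over the
interior, with $X'$ smooth and $|\pi^*D|$ a strict normal crossings
divisor. The morphism $(X',\pi^*D)\to(X,D)$ is invertible in $\uMCor$
\cite[Theorem~1.2.3]{KMSY22}.

\subsection{Motives as local complexes}\label{local}

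Put $B_m=(\PP^1,m[\infty])$ and $\cbar=B_1$. The category
$\MDM^\eff(k,\Lambda)$ is the quotient of the derived category of
presheaves on $\MCor$ by the localizing subcategory generated by the
complexes of representables attached to the projections
$\cX\otimes\cbar\to\cX$ and to the \emph{MV-squares}
\cite[\S1.3 and Definitions~3.1.1, 3.2.4]{KMSY22}. The MV-squares are
certain commutative squares of proper pairs. We need only two facts
about them. One is Theorem~\ref{cofinal} below. The other, which is
part of their definition, is that their interiors are elementary
Nisnevich squares.

Call a complex $K$ on $\MCor$ \emph{local} if it has descent for all
MV-squares and $K(\cX)\to K(\cX\otimes\cbar)$ is a quasi-isomorphism
for all proper $\cX$. As representables are projective, the local
complexes form the right orthogonal of the relations. As the relations
are compact, the quotient functor restricts to an equivalence from the
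local complexes to $\MDM^\eff(k,\Lambda)$ \cite[Chapter~9]{N01}.
Likewise, $\DM^\eff(k,\Lambda)$ is a quotient of the derived category of
presheaves on $\Cor$. It is equivalent to the full subcategory of
complexes that are $\Aff^1$-invariant and have descent for elementary
Nisnevich squares (see \cite[\S4]{BV08}). We call these local too.

Let $\omega\colon\MCor\to\Cor$ be the functor $\cX\mapsto\cX^\circ$.
Write $\omega^*L=L\circ\omega$, and let $\omega_!$ be the left adjoint
of $\omega^*$. Both functors are exact, and $\omega_\eff$ is the
symmetric monoidal triangulated functor that $\omega_!$ induces on the
quotients \cite[\S6.1]{KMSY22}.

\subsection{Compactifications}\label{compactifications}

A \emph{compactification} of $\cX=(X,D)$ is a proper pair
$(\overline X,\overline D+\Sigma)$, where $\overline D$ and $\Sigma$ are
effective Cartier divisors, $X=\overline X\setminus|\Sigma|$ and
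$\overline D|_X=D$. One compactification is \emph{finer} than another if
the identity of $\cX^\circ$ is a morphism from the first to the second.
Compactifications exist and form a directed set. The left Kan extension
to $\uMCor$ of a complex $K$ on $\MCor$ agrees with $K$ on proper pairs,
and its value on $\cX$ is the colimit of $K$ over the compactifications
of $\cX$ \cite[Lemma~1.8.2, Proposition~2.4.1 and
Lemma~2.4.2]{KMSY21a}. We denote the extension again by $K$. Its
restriction to $\Cor$ is $\omega_!K$, because the inclusion
$\Cor\subset\uMCor$ is left adjoint to $\cX\mapsto\cX^\circ$.

Fix one compactification and put
$\cX_j=(\overline X,\overline D+j\Sigma)$ for $j\geq1$. Any morphism
from $\cX$ to a proper pair is also a morphism from $\cX_j$ once $j$ is
large. Indeed, on each normalized closure, \eqref{admissible} already
holds away from $\Sigma$, and only finitely many prime divisors lie over
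$\Sigma$. In particular the $\cX_j$ are cofinal among the
compactifications, and
\begin{equation}\label{colimit}
 K(\cX)=\varinjlim_jK(\cX_j).
\end{equation}

Now suppose that $X$ is smooth. Let $Z\subset X$ be a reduced closed
subscheme, and let $W\to X$ be \'etale and an isomorphism over $Z$.
Consider the square
\begin{equation}\label{square}
\begin{tikzcd}
 (W\setminus Z,D)\arrow[r]\arrow[d]&(W,D)\arrow[d]\\
 (X\setminus Z,D)\arrow[r]&(X,D).
\end{tikzcd}
\end{equation}
A compactification of this square consists of a compactification of
each vertex such that the four arrows remain morphisms of pairs.

\begin{theorem}[{\cite[Proposition~1.5.4 and Theorem~1.5.6]{KM21}}]
\label{cofinal}
The compactifications of \eqref{square} form a directed set, in which
the MV-squares are cofinal.
\end{theorem}

\begin{corollary}\label{descent}
A local complex $K$ on $\MCor$ has descent for every square
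\eqref{square}.
\end{corollary}

\begin{proof}
Call the square $S$. Fix a sequence $(\cX_j)$ as above at each vertex.
Choose $j$ large at the terminal vertex, then at the two middle
vertices, then at the initial one. This produces compactifications of
$S$ whose vertices are as fine as we please. Hence, by
Theorem~\ref{cofinal}, $K(S)$ is the filtered colimit of the squares
$K(S')$, where $S'$ runs over the MV-squares compactifying $S$. A
filtered colimit of acyclic complexes is acyclic.
\end{proof}

\section{Contracting the affine line}\label{line}

We write $B_\infty=\Aff^1$. For any $m$, let $p\colon B_m\to\Spec k$ be
the projection and let $i_0,i_1\colon\Spec k\to B_m$ be the points $0$
and $1$. A morphism keeps its name after tensoring on the left with a
pair $\cY$.

\begin{proposition}\label{contract}
Let $K$ be a local complex on $\MCor$. For every pair $\cY$ and every
$1\leq m\leq\infty$, the map $p^*\colon K(\cY)\to K(\cY\otimes B_m)$ is
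a quasi-isomorphism.
\end{proposition}

\begin{proof}
In the first two steps, $m$ is finite, $\cY$ is proper, and $F$ is one
of the cohomology presheaves of $K$.

\medskip
\noindent\textit{Step 1: Joining $0$ to $1$.}
Let $g(T)$ be the binomial series $(1-T)^{1/n}$ truncated modulo $T^m$,
and define $f$ by \eqref{function}. Then $1-f$ vanishes to order at
least $m$ at $\infty$, and
\[
 \dv(f)=[1]-[0]-nz,\qquad z=\dv g(1/x).
\]
In particular $f$ is not constant. As $g(0)=1$, the cycle $z$ lies in
$\Aff^1$, so it is a morphism $\Spec k\to B_m$.

The finite flat map $t=1/(1-f)\colon\PP^1\to\PP^1$ satisfies
$t^*[\infty]\geq m[\infty]$. The transpose of its graph therefore
restricts to a finite correspondence $\gamma$ from $\Aff^1$ to $\Aff^1$.
The same inequality is condition \eqref{admissible} for $\gamma$ to be
a morphism $\cbar\to B_m$. Since $f=(t-1)/t$, we have
\begin{equation}\label{path}
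 \gamma i_1-\gamma i_0=t^*[1]-t^*[0]=\dv(f)=i_1-i_0-nz.
\end{equation}
On $F(\cY\otimes\cbar)$ the maps $i_0^*$ and $i_1^*$ agree, both being
left inverse to the bijection $p^*$. As $nF=0$, it follows from
\eqref{path} that
\begin{equation}\label{rigid}
 i_0^*=i_1^*\colon F(\cY\otimes B_m)\longrightarrow F(\cY).
\end{equation}

\medskip
\noindent\textit{Step 2: Multiplication.}
Along any prime divisor of a normal variety, the pole order of a
product is at most the sum of the pole orders of its factors. So
$\mu(x,y)=xy$ is a morphism $B_m\otimes B_m\to B_m$. It satisfies
$\mu(\id\otimes i_1)=\id$ and $\mu(\id\otimes i_0)=i_0p$. Applying
\eqref{rigid} with $\cY\otimes B_m$ in place of $\cY$, we find that
$\id=p^*i_0^*$ on $F(\cY\otimes B_m)$. Also $i_0^*p^*=\id$, so $p^*$ is
bijective.

\medskip
\noindent\textit{Step 3: Passage to the limit.}
Let $\cY$ be arbitrary, with a sequence of compactifications $(\cY_j)$
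as in \S\ref{compactifications}. Then $(\cY_j\otimes B_m)$ is such a
sequence for $\cY\otimes B_m$ when $m$ is finite, and
$(\cY_j\otimes B_j)$ is one for $\cY\otimes B_\infty$. By
\eqref{colimit}, $p^*$ is in both cases a filtered colimit of the
quasi-isomorphisms of Step~2.
\end{proof}

\begin{example}
When $m=n=2$ one finds $t=(2x-1)^2$. Its fibers over $0$ and $1$ are
$2[1/2]$ and $[0]+[1]$.
\end{example}

\section{Removing the modulus}\label{removing}

Throughout this section $K$ is a local complex on $\MCor$.

\subsection{The local model}

\begin{lemma}\label{model}
Let $(Y,E)$ be a pair with $Y$ smooth, and let $D$ be the modulus of
$(Y,E)\otimes B_m$, where $1\leq m<\infty$. Let $V\to Y\times\PP^1$ be
\'etale, and let $V_\infty\subset V$ be the preimage of
$Y\times\{\infty\}$. Then
\[
 C(V)=\Cone\bigl(K(V,D)\longrightarrow K(V\setminus V_\infty,D)\bigr)
\]
is acyclic.
\end{lemma}

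\begin{proof}
The scheme $Z=V_\infty$ is \'etale over $Y$. The complex
$C(Z\times\PP^1)$ is the cone of
\[
 K\bigl((Z,E)\otimes B_m\bigr)\longrightarrow
 K\bigl((Z,E)\otimes B_\infty\bigr).
\]
This map commutes with the two quasi-isomorphisms $p^*$ of
Proposition~\ref{contract}, so its cone is acyclic.

The fiber product of $V$ and $Z\times\PP^1$ over $Y\times\PP^1$ has
fiber $Z\times_YZ$ at infinity, and in this fiber the diagonal is open.
Remove the closed subset $(Z\times_YZ)\setminus\Delta_Z$ from the fiber
product, and call the result $W$. The projections
\[
 V\longleftarrow W\longrightarrow Z\times\PP^1
\]
are \'etale morphisms over $Y\times\PP^1$, and they are isomorphisms
over $Y\times\{\infty\}$. Corollary~\ref{descent} gives
quasi-isomorphisms $C(V)\to C(W)\leftarrow C(Z\times\PP^1)$.
\end{proof}

\subsection{Arbitrary pairs}

\begin{proposition}\label{interior}
For every pair $\cX=(X,D)$, the restriction $K(\cX)\to K(\cX^\circ)$ is
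a quasi-isomorphism.
\end{proposition}

\begin{proof}
By resolution we may take $X$ smooth and $|D|$ a strict normal crossings
divisor. We argue by induction on the number of irreducible components
of $|D|$, the case of the empty divisor being trivial. Let $Z$ be a
component. For $V\subset X$ open, put
\[
 C(V)=\Cone\bigl(K(V,D)\longrightarrow K(V\setminus Z,D)\bigr).
\]
The pair $(X\setminus Z,D)$ has the same interior as $\cX$ and one
component fewer, so we only have to show that $C(X)$ is acyclic.

Call an open set \emph{good} if $C$ is acyclic on all its open subsets.
Clearly $X\setminus Z$ is good. Each closed point of $Z$ has a
neighborhood with \'etale coordinates $u_1,\dots,u_d$ in which
$Z=\dv(u_d)$ and $D=\dv(u_1^{a_1}\cdots u_d^{a_d})$, where $a_i\geq0$
and $a_d\geq1$. This neighborhood is good, by Lemma~\ref{model} applied
to the \'etale map $(u_1,\dots,u_{d-1},1/u_d)$ to
$\Aff^{d-1}\times\PP^1$, with $m=a_d$. Finally, the union of two good
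open sets is good, because $C$ has descent for two-term Zariski covers
by Corollary~\ref{descent}. As $X$ is quasi-compact, it is good.
\end{proof}

\section{The comparison theorem}\label{comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
By \S\ref{local}, it is enough to show that $\omega_!$ and $\omega^*$
restrict to inverse equivalences between the two categories of local
complexes.

Let $L$ be local on $\Cor$. Then $\omega^*L$ is local, since the
interior of $\cX\otimes\cbar$ is $\cX^\circ\times\Aff^1$ and the
interior of an MV-square is an elementary Nisnevich square. The counit
$\omega_!\omega^*L\to L$ is an isomorphism, since for $\omega^*L$ the
system \eqref{colimit} is constant.

Let $K$ be local on $\MCor$. Then $\omega_!K$ is local, by
Corollary~\ref{descent} with $D=\emptyset$ and
Proposition~\ref{contract} with $m=\infty$. The unit
$K\to\omega^*\omega_!K$ is given on $\cX$ by the restriction
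$K(\cX)\to K(\cX^\circ)$, which is a quasi-isomorphism by
Proposition~\ref{interior}.

Thus the symmetric monoidal triangulated functor $\omega_\eff$ is an
equivalence.
\end{proof}

\begin{remark}
The same argument proves the comparison \cite[Theorem~8.9]{M23}. Let
$k$ be perfect of characteristic $p>0$, assume resolution in the form
stated in Section~\ref{prelim}, and take $\Lambda=\Z[1/p]$. In Step~1 of
Proposition~\ref{contract} use $t=x^q$, where $q\geq m$ is a power of
the characteristic. Then $\gamma i_1-\gamma i_0=q(i_1-i_0)$, which again
gives \eqref{rigid}. The remaining steps are unchanged.
\end{remark}

\end{document}
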